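\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title{Irregular spatial patterns in a deterministic savanna model: exponentially many stable states from competition alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The savanna model of Mart\'inez-Garc\'ia, Calabrese and L\'opez combines nonlocal competition among trees with local protection from fire. It is known to form regular gaps, stripes and spots, and irregular patterns have been obtained by adding demographic noise. We prove that the deterministic equation has a much larger set of stable states. For decreasing kernels arbitrarily close to the top-hat and sufficiently strong competition, the number of stable patterns grows exponentially with the area of the domain, with all parameters held fixed. The patterns are arrays of spots modeled on random tilings by squares and triangles. They resist the invasion of bare soil and are nonlinearly stable. They exist for every fire regime in which trees persist, including the limit with no facilitation. In the infinite plane they have positive entropy, and their structure function has a continuous component.
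\end{abstract}

\maketitle

\section{Introduction}

Trees in savannas compete for water well beyond their crowns, and the young ones must also survive fire \cite{scholes,calabrese}. The resulting tree cover is often clumped, but seldom periodic. A theory of these landscapes has to explain both the existence of a typical distance between clumps and the lack of crystalline order.

The first feature is well understood. Mart\'inez-Garc\'ia, Calabrese and L\'opez \cite{mcl} showed that nonlocal competition destabilizes a uniform tree cover even when facilitation is purely local or absent. As in models of competing species \cite{pigolotti}, the Fourier transform of the kernel must take negative values. Their simulations gave regular gaps, stripes and spots. Later studies extended the mechanism to other models \cite{grl}, found a second route to the instability \cite{voort}, and determined which of the three shapes is selected \cite{pinto,dimatz}. In particular, Pinto-Ramos {\it et al.} \cite{pinto} found that pairwise competition selects only hexagonal spots for a broad class of kernels. Their analysis concerns patterns built on one resonant triad of wavevectors.

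Irregularity has usually been traced to some further ingredient. This is demographic noise in Ref.~\cite{mcl}, a survival threshold in Ref.~\cite{shnerb}, and an inhomogeneous environment in Ref.~\cite{hetero}. In other pattern-forming equations, frozen disorder is known to arise from the locking of defects in one dimension \cite{coullet}, from local bistability \cite{bates}, and from the shape of the boundary \cite{eguiluz}.

Here we prove that competition alone can sustain frozen disorder in a homogeneous and isotropic plane. For a class of box-like kernels, the deterministic model of Ref.~\cite{mcl} has at least $e^{s\times\text{area}}$ stable patterns on arbitrarily large domains, with $s>0$. To our knowledge, no such result was available for a vegetation model driven only by competition. The model has no local bistability and its bare state is unstable, so the patterns cannot be assembled from independent localized structures. Every spot is held in place by its neighbors, and the main difficulty is to control their elastic interaction uniformly in the size of the system.

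We borrow two ideas from the physics of particles. One is that repulsive interactions with two length scales favor square--triangle tilings \cite{dotera,barkan}, which are exponentially numerous \cite{oxborrow}. The other is Stillinger's argument that the number of mechanically stable configurations should be exponential in the volume, because large cells can be rearranged almost independently \cite{stillinger}. Sections~\ref{model} and \ref{irregular} contain the result and its proof, with the supporting estimates given in the appendices.

\section{The Deterministic Model}\label{model}

\subsection{The nonlocal savanna model and its Lyapunov functional}

With the death rate set to one, the tree density $0\le\rho(x,t)\le1$, $x\in\mathbb R^2$, obeys \cite{mcl}
\begin{equation}\label{sav}
\partial_t\rho=\frac{b\,\sigma\,e^{-\delta\,G*\rho}}{\sigma+1-\rho}\,\rho(1-\rho)-\rho .
\end{equation}
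Here $b$ is the birth rate, $\sigma$ the resistance to fire, $\delta$ the strength of competition, and $G\ge0$ a radial kernel whose normalization is absorbed in $\delta$. We assume that trees can colonize empty land, that is, $b>1$ and $1/(b-1)<\sigma\le\infty$. For $\sigma=\infty$ there is no facilitation. Define
\[
a=\ln\frac{b\sigma}{1+\sigma}>0,\qquad
w(\rho)=\ln\frac{1+\sigma-\rho}{(1+\sigma)(1-\rho)},\qquad
W(\rho)=\int_0^\rho w .
\]
Then $w(0)=0$, $w'\ge w'(0)=\kappa\equiv\sigma/(1+\sigma)$, and $W$ is continuous on $[0,1]$. Equation~(\ref{sav}) becomes
\begin{equation}\label{Pi}
\partial_t\rho=\rho\,(e^{-\Pi}-1),\qquad \Pi=w(\rho)+\delta\,G*\rho-a .
\end{equation}
On a periodic domain, $\Pi$ is the variational derivative of
\begin{equation}\label{F}
F[\rho]=\int\Big[W(\rho)-a\rho+\frac\delta2\,\rho\,G*\rho\Big]dx ,
\end{equation}
so $dF/dt=\int\rho\,\Pi\,(e^{-\Pi}-1)\,dx\le0$. Functionals of this kind are classical for symmetric Lotka--Volterra competition \cite{macarthur}.

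\subsection{Stability analysis}

Since Eq.~(\ref{sav}) has no dispersal term, it has many trivial steady states in which favorable ground stays empty only for lack of seeds. These must not be counted. Let $\rho_*<1$ be a Lipschitz steady state on a torus, and let $S=\{\rho_*>0\}$. We call $\rho_*$ a {\it stable pattern} if it has the following two properties.
\begin{itemize}
\item[(S1)] The treeless region is an exclusion zone: $\Pi>0$ almost everywhere outside $S$.
\item[(S2)] For all $\phi\in L^2(S)$,
\[
Q(\phi)\equiv\int_S w'(\rho_*)\phi^2+\delta\int\phi\,G*\phi\ \ge0,
\]
with equality only for the translation modes $\phi=\xi\cdot\nabla\rho_*$, $\xi\in\mathbb R^2$.
\end{itemize}
These conditions imply nonlinear stability (Appendix~\ref{appA}).

\begin{lemma}\label{lyap}
Let $\rho_*$ be a stable pattern, and let $d(\rho)$ be the $L^2$ distance from a density $\rho$ to the set of translates of $\rho_*$. There is $c>0$ such that $F[\rho]-F[\rho_*]\ge c\,d(\rho)^2$ whenever $d(\rho)$ is small. Hence $\sup_{t\ge0}d(\rho(t))\to0$ as $d(\rho(0))\to0$.
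\end{lemma}

The perturbations need have no symmetry and may place seeds anywhere. If $\hat G\ge0$, then $F$ is strictly convex and the uniform cover is the only stable pattern. Box-like kernels can behave very differently.

\subsection{The number of stable patterns}

We consider a top-hat of radius $R=1-\tau$ followed by a weak tail $\eps g$. The unit of length will be the distance between neighboring spots. Put $\beta=(\sqrt3-1)/\sqrt2\approx0.518$. The assumptions involve a bound $B$ and a tolerance $\eps_0$.
\begin{itemize}
\item[(K1)] $g\ge0$ has $C^4$ norm at most $B$ on $[1/2,\infty)$, and vanishes on $[1.7,\infty)$.
\item[(K2)] $g'(1)=-1$, $|g'(\sqrt2)+\beta|\le\eps_0$, $g''(1)\ge40$ and $g''(\sqrt2)\ge40$.
\item[(K3)] $0\le G\le1$ and, for some $0<\eps\le\eps_0$,
\[
G=1\ \text{ for }|x|\le1-\tau,\qquad
G\ge\eps g\ \text{ for }|x|\ge\tfrac12,\qquad
G=\eps g\ \text{ for }|x|\ge1-\tfrac\tau2 .
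\]
\end{itemize}
For an example, take $g'$ smooth and nondecreasing, equal to $-1$ at $1$ and to $-\beta$ at $\sqrt2$, with slope $40$ at both points, and zero beyond $1.7$. Set $G=1$ up to $R$ and $G=\eps g$ afterwards. This kernel is nonincreasing, has a convex tail, and differs from the top-hat of Ref.~\cite{mcl} by at most $\eps B$ at every point. Condition (K3) also allows the jump to be smoothed.

Let $\Lambda$ be a planar lattice and $\T_n=\mathbb R^2/n\Lambda$, with area $|\T_n|$. Let $\mathcal T_n$ be the set of $n\Lambda$-periodic edge-to-edge tilings by unit squares and unit equilateral triangles, with a vertex at the origin and edge directions that are multiples of $30^\circ$. Their entropy per unit area is
\[
s(\Lambda)=\limsup_{n\to\infty}\frac{\ln|\mathcal T_n|}{|\T_n|}.
\]
It is positive for the hexagonal lattice of spacing $2+\sqrt3$. Indeed, regular dodecagons of unit side centered on this lattice leave only unit triangles uncovered. Each dodecagon can be filled with six squares and twelve triangles in two ways, related by a rotation of $30^\circ$. Thus $|\mathcal T_n|\ge2^{n^2}$, and
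\begin{equation}\label{number}
s(\Lambda)\ge\frac{\ln2}{6+7\sqrt3/2}>0.057 .
\end{equation}
Our main result is that the savanna model realizes an arbitrarily large fraction of the tiling entropy.

\begin{theorem}\label{main}
For every $B$ there is $\tau_0>0$ with the following property. Given $0<\tau\le\tau_0$, a lattice $\Lambda$ and $0<s<s(\Lambda)$, there are $n_0$ and $\eps_0>0$ such that, for every kernel satisfying (K1)--(K3), every $b>1$, every $\sigma\in(1/(b-1),\infty]$ and every sufficiently large $\delta$, Eq.~(\ref{sav}) has at least
\[
e^{s|\T_n|}
\]
stable patterns on each of the tori $\T_n$, $n=2^kn_0$, $k=0,1,2,\dots$

Each pattern consists of convex spots, one at each vertex of a slightly deformed square--triangle tiling. Any two of the patterns differ by at least $\gamma>0$ in the supremum norm, however they are translated. Neither $\gamma$ nor the threshold for $\delta$ depends on $k$.
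\end{theorem}

The exponential order cannot be improved. A steady state obeying (S1) satisfies
\begin{equation}\label{fixed}
\rho=w^{-1}\big((a-\delta\,G*\rho)_+\big),
\end{equation}
so it has a modulus of continuity fixed by the parameters. Sampling on a fine grid shows that at most $e^{\mathrm{const}\,|\T_n|}$ such functions can be $\gamma$ apart from one another.

\section{Irregular patterns}\label{irregular}

Throughout the proof, $C$ denotes constants that depend only on $B$, $\tau$ and $\Lambda$. They do not depend on $n$, $\eps$, $\delta$ or the tiling. Sums run over one period, $n$ is large, and $g(x)$ means $g(|x|)$.

\subsection{Square--triangle arrangements}

Let $X_i$ be the vertices of a tiling in $\mathcal T_n$, with $X_0=0$. Two vertices form a {\it bond}, written $i\sim j$, if they belong to a common tile. A bond is either an edge or a diagonal of a square. We write $X_{ij}=X_i-X_j$ and $e_{ij}=X_{ij}/|X_{ij}|$, and use the same notation for other differences. The following facts are proved in Appendix~\ref{appB}.

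\begin{lemma}\label{geom}
(i) A vertex has at most eight bonds, and unbonded vertices are at least $\sqrt3$ apart. If the vertex nearest to a point is at distance $t$, then $t\le1/\sqrt2$ and a second vertex lies within $1-t/3$ of the point.

(ii) At every vertex $i$, $\ \sum_{\rm edges}e_{ij}+\beta\sum_{\rm diagonals}e_{ij}=0$.

(iii) Every periodic displacement $v$ satisfies $\ \sum_{\rm bonds}|v_{ij}|^2\le36\sum_{\rm bonds}(e_{ij}\cdot v_{ij})^2$.
\end{lemma}

Part (ii) explains the value of $\beta$: one ratio of slopes balances the competition gradients at every vertex of every tiling. For $\eps_0\le1/2$, (K2) gives $D^2g(X_{ij})[\xi,\xi]\ge40(e_{ij}\cdot\xi)^2-|\xi|^2$. By part (iii),
\begin{equation}\label{rigid}
\sum_{\rm bonds}D^2g(X_{ij})[v_{ij},v_{ij}]\ge\frac19\sum_{\rm bonds}|v_{ij}|^2 .
\end{equation}
Every direction at a vertex is within $45^\circ$ of an edge, so we also have $\sum_{j\sim i}D^2g(X_{ij})\ge(20-8)I$. By continuity there are $h\le1/10$ and $C_1$, depending only on $B$, such that
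\begin{equation}\label{cage}
I\le\sum_{j\sim i}m_j\,D^2g(X_{ij}+\zeta_j)\le C_1I
\qquad\text{whenever } |m_j-1|\le h,\ |\zeta_j|\le h .
\end{equation}
We set $\tau_0=h/8$, $M=2C_1+16$ and $A=2\sqrt M+1$.

\subsection{Masses, positions and shapes of the spots}

The radius and the density of a spot will be of order
\[
r=\Big(\frac{\kappa}{\eps\delta}\Big)^{1/4},\qquad
\lambda=\frac{a}{\delta r^2}=\frac{a\eps r^2}{\kappa},
\]
both of which tend to zero as $\delta\to\infty$. We look for solutions of the form
\begin{equation}\label{ansatz}
\rho=\sum_i\rho_i,\qquad
\rho_i(x)=\lambda m_i\,\nu_i\Big(\frac{x-x_i}{r}\Big),\qquad
m_i=1+\sqrt\eps\,\mu_i,\qquad x_i=X_i+v_i .
\end{equation}
The shapes $\nu_i$ are unknown functions in the convex set
\[
K=\Big\{\nu\in L^2(\{|y|\le A\}):\ 0\le\nu\le M,\ \int\nu=1,\ \int y\,\nu=0\Big\}.
\]
A periodic state $z=(\mu_i,v_i,\nu_i)_i$ is {\it admissible} if all $\nu_i\in K$ and
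\[
|z|_\infty\equiv\max\Big\{\max_i|\mu_i|,\ \max_{i\sim j}|v_{ij}|\Big\}\le\theta .
\]
Only differences of displacements are restricted, and we remove the free translation by setting $v_0=0$.

The constant $\theta\le\tau/4$ depends only on $B$ and $\tau$. We take it so small that the piecewise affine map of the plane sending $X_i$ to $x_i$ changes all distances by a factor within $\tau/4$ of one. It will be reduced once more in Lemma~\ref{convex}. We take $\delta$ so large that $rA\le\tau/8$ and that $V(u)=W(\lambda u)/(\kappa\lambda^2)$ satisfies $1\le V''\le2$ on $[0,2M]$. Note that $V(0)=V'(0)=0$.

With these choices, $G=1$ within a spot, $G=\eps g$ between bonded spots, and $G=0$ between all other spots. Substituting Eq.~(\ref{ansatz}) in Eq.~(\ref{F}) gives exactly $F=(a^2/\delta)(-N/2+\eps\E)$, where $N$ is the number of spots and
\begin{equation}\label{E}
\E(z)=\frac12\sum_i\mu_i^2
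+\sum_{\rm bonds}m_im_j\iint g\big(x_{ij}+r(y-y')\big)\nu_i(y)\nu_j(y')\,dy\,dy'
+r^2\sum_i\int V(m_i\nu_i)\,dy .
\end{equation}

Define $q$ by $g(\xi+rY)=g(\xi)+r\nabla g(\xi)\cdot Y+r^2q(\xi,Y)$. Because the shapes are centered, the double integral in Eq.~(\ref{E}) equals
\begin{equation}\label{split}
g(x_{ij})+r^2\iint q(x_{ij},y-y')\,\nu_i(y)\nu_j(y')\,dy\,dy' .
\end{equation}
By Taylor's formula, $q$ and its first two $\xi$-derivatives are bounded by $C$, and $q=\frac12D^2g(\xi)[Y,Y]+O(r)$. If $\chi$ has zero mass and zero first moment, as does a difference of two shapes, it follows that
\begin{equation}\label{decouple}
\int q(\xi,y-y')\chi(y')\,dy'=(\text{a term independent of }y)+O(r)\|\chi\|_2 .
\end{equation}
Thus the shapes of neighboring spots are weakly coupled. We measure a variation $\dot z$ of the state by
\[
\|\dot z\|^2=\sum_i\dot\mu_i^2+\sum_{\rm bonds}|\dot v_{ij}|^2+r^2\sum_i\|\dot\nu_i\|_2^2 .
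\]

\begin{lemma}\label{convex}
If $\theta$, $\eps_0$ and $r$ are small enough, independently of $n$ and of the tiling, then $\E''(z)[\dot z,\dot z]\ge\|\dot z\|^2/10$ for every admissible $z$ and every $\dot z$ whose components $\dot\nu_i$ have zero mass and first moment.
\end{lemma}

The proof is in Appendix~\ref{appC}. The admissible states form a closed, bounded, convex subset of a Hilbert space, so $\E$ has a unique minimizer among them. We call it an {\it equilibrium} if $|z|_\infty<\theta$. By convexity, an admissible state with $|z|_\infty<\theta$ is an equilibrium exactly when, at every vertex,
\begin{equation}\label{local}
\partial_{\mu_i}\E=0,\qquad \partial_{v_i}\E=0,\qquad
\int J_i\,(\nu-\nu_i)\,dy\ge0\quad\text{for all }\nu\in K .
\end{equation}
Here $r^2m_iJ_i$ is the derivative with respect to the shape:
\begin{equation}\label{J}
J_i=V'(m_i\nu_i)+p_i,\qquad
p_i(y)=\sum_{j\sim i}m_j\int q(x_{ij},y-y')\nu_j(y')\,dy' .
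\end{equation}
The quantities $\partial_{\mu_i}\E$, $\partial_{v_i}\E$ and $J_i\in L^2$ depend only on the variables at $i$ and its bonded neighbors. They are Lipschitz in these variables with constant $C$, the shapes being measured in $L^2$.

The restrictions built into Eq.~(\ref{ansatz}) turn out to be inactive at an equilibrium (Appendix~\ref{appD}).

\begin{lemma}\label{true}
The density of an equilibrium is a stable pattern of Eq.~(\ref{sav}). Its spots are convex and have height at least $\gamma=\lambda/(2\pi A^2)$. Its Lipschitz constant is at most $C\lambda/r$.
\end{lemma}

It remains to find many tilings that have an equilibrium. We say that an admissible $z$ has {\it residual at most} $\eta$ if $\E'(z)[z'-z]\ge-\eta\|z'-z\|$ for all admissible $z'$. By Lemma~\ref{convex}, the minimizer $z_*$ then satisfies $0\ge-\eta\|z_*-z\|+\|z_*-z\|^2/20$. Therefore
\begin{equation}\label{correct}
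|z_*|_\infty\le|z|_\infty+20\eta .
\end{equation}
To estimate residuals we use that every vertex of the torus is joined to the origin by at most $Cn$ edges, so that
\begin{equation}\label{path}
|v_i|\le Cn,\qquad |\dot v_i|\le Cn\|\dot z\| .
\end{equation}

Consider the undeformed state, with $\mu=v=0$ and each $\nu_i$ uniform on the unit disc. There $\partial_{\mu_i}\E=O(\sqrt\eps)$ and $J_i=O(1)$. By Lemma~\ref{geom}(ii) and (K2), $\partial_{v_i}\E=O(\eps_0+r^2)$. Summing over the $O(n^2)$ vertices and applying Eq.~(\ref{correct}), we find for every tiling in $\mathcal T_n$ that
\begin{equation}\label{base}
|z_*|_\infty\le Cn^3(\sqrt{\eps_0}+r).
\end{equation}

\subsection{Arbitrarily large domains}

Estimate (\ref{base}) is useless when $n\to\infty$ at fixed parameters. One should not expect a uniform bound for all tilings, since the strain caused by a local misfit decays as $|x|^{-2}$, which is not summable in the plane. We therefore select tilings scale by scale, in the spirit of the block constructions of symbolic dynamics \cite{grillenberger}. At each scale we keep equilibria that nearly agree along the boundary of the cell, and join them in groups of four.

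\begin{lemma}\label{glue}
Let $n$ be large and $r$ small, each independently of the other. Suppose that every tiling in $\mathcal A_n\subset\mathcal T_n$ has an equilibrium with $|z|_\infty\le\theta_n\le\theta/2$. Then there is $\mathcal A_{2n}\subset\mathcal T_{2n}$ whose tilings have equilibria with $|z|_\infty\le\theta_n+C/n$, and
\begin{equation}\label{loss}
\frac{\ln|\mathcal A_{2n}|}{|\T_{2n}|}\ge\frac{\ln|\mathcal A_n|}{|\T_n|}-\frac{C\ln n}{\sqrt n}.
\end{equation}
\end{lemma}

{\it Proof.} Divide the plane into half-open period parallelograms of $n\Lambda$, which we call cells. Let $\Gamma$ be the union of their boundaries, and let $\Sigma$ be the set of points within $\sqrt n$ of $\Gamma$.

{\it Selection.} Give each member of $\mathcal A_n$ a label. The label lists the tiles that meet $\Sigma$, and the equilibrium values of $\mu_i$ and $v_i$ at their vertices, rounded to multiples of $n^{-3}$. There are at most $Cn^{3/2}$ such tiles per period. A vertex in or next to the cell at the origin is a sum of $O(n)$ vectors taken from a set of twelve, so each tile has polynomially many possible positions. By Eq.~(\ref{path}), each rounded value also has polynomially many possibilities. Hence there are at most $\exp(Cn^{3/2}\ln n)$ labels. Let $\mathcal A'$ be the set of members that carry the most frequent one.

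{\it Agreement of the shapes.} Compare the equilibria of two members of $\mathcal A'$, and denote differences by $\Delta$. In $\Sigma$ we have $|\Delta\mu_i|+|\Delta v_i|\le Cn^{-3}$. Let $i$ be a vertex that lies in $\Sigma$ together with its neighbors. Test the inequality in Eq.~(\ref{local}) for each equilibrium with the shape of the other, and add. This gives $\int\Delta J_i\,\Delta\nu_i\le0$. Now use $V''\ge1$, Eq.~(\ref{decouple}) and $\int\Delta\nu_i=0$ to obtain
\[
\|\Delta\nu_i\|_2\le Cn^{-3}+Cr\max_{j\sim i}\|\Delta\nu_j\|_2 .
\]
Take $r$ so small that $Cr\le1/2$. Starting within distance $2$ of $\Gamma$, this inequality can be iterated at least $\sqrt n/2-3$ times. Since $K$ is bounded,
\begin{equation}\label{shapes}
\|\Delta\nu_i\|_2\le Cn^{-3}+C\,2^{-\sqrt n/2}\le Cn^{-3}
\qquad\text{if }\mathrm{dist}(X_i,\Gamma)\le2 .
\end{equation}

{\it Joining.} A period of $2n\Lambda$ contains four cells. Assign any member of $\mathcal A'$ to each of them. The four tilings share all tiles that meet $\Sigma$, so they fit together into a tiling in $\mathcal T_{2n}$. Let $\mathcal A_{2n}$ be the set of the $|\mathcal A'|^4$ distinct tilings obtained in this way. It satisfies Eq.~(\ref{loss}).

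On such a tiling, define a state $z$ by giving each vertex the variables of the equilibrium assigned to its cell. Then $|z|_\infty\le\theta_n+Cn^{-3}$, so $z$ is admissible. Conditions (\ref{local}) hold exactly at every vertex whose neighbors lie in its own cell. At the other $O(n)$ vertices, the variables of the neighbors have changed by at most $Cn^{-3}$, by the choice of label and Eq.~(\ref{shapes}). The same is then true of $\partial_{\mu_i}\E$, $\partial_{v_i}\E$ and $J_i$. By Eq.~(\ref{path}) the residual is at most $Cn\cdot n^{-3}\cdot n=C/n$. Equation~(\ref{correct}) gives $|z_*|_\infty\le\theta_n+C/n<\theta$. $\square$

\medskip
{\it Proof of Theorem~\ref{main}.} Fix $s<s'<s''<s(\Lambda)$. Both errors in Lemma~\ref{glue} are summable along $n=2^kn_0$, and the sums tend to zero as $n_0\to\infty$. Choose $n_0$ so large that they are less than $\theta/4$ and $s''-s'$, respectively, and such that $|\mathcal T_{n_0}|\ge e^{s''|\T_{n_0}|}$. This choice does not involve $\eps$ or $\delta$.

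Next choose $\eps_0$ small, and then $\delta$ large, so that the preceding smallness conditions hold and the right side of Eq.~(\ref{base}) is at most $\theta/4$ for $n=n_0$. Start from $\mathcal A_{n_0}=\mathcal T_{n_0}$ and apply Lemma~\ref{glue} repeatedly. For every $n=2^kn_0$ we obtain at least $e^{s'|\T_n|}$ tilings that have an equilibrium. By Lemma~\ref{true}, each gives a stable pattern.

Suppose that two of these patterns differ by less than $\gamma$ after a translation. Then each spot of either one meets a spot of the other, so their centers are matched to within $2rA$. The edges of a tiling are the pairs of centers less than $1.2$ apart, and each edge vector is recovered by rounding to the nearest of the twelve allowed unit vectors. The two tilings are therefore translates. A tiling has at most $Cn^2$ translates in $\mathcal T_n$. Keeping one from each class leaves at least $e^{s|\T_n|}$ patterns, provided $n_0$ was also chosen so that $Cn^2\le e^{(s'-s)|\T_n|}$ for $n\ge n_0$. $\square$

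\subsection{The structure function}

For a stationary ensemble in the infinite plane, we define the structure function as the Fourier transform of the correlation $\langle\rho(x)\rho(0)\rangle$. For periodic and quasiperiodic patterns it consists only of Bragg peaks.

\begin{corollary}
For the parameters of Theorem~\ref{main}, there is a translation-invariant ergodic ensemble of steady states of Eq.~(\ref{sav}) on $\mathbb R^2$ with positive entropy per unit area. Its members satisfy $\Pi\ge0$ everywhere, and $Q(\phi)\ge0$ for all $\phi\in L^2(S)$. Its structure function has a nonzero continuous component.
\end{corollary}

{\it Proof.} Let $\mathcal X$ be the closure, under locally uniform convergence, of all translates of the patterns in Theorem~\ref{main}. It is compact by the Lipschitz bound. Equation~(\ref{fixed}) passes to limits, so the members of $\mathcal X$ are steady and have $\Pi\ge0$.

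Conditions (\ref{local}) are local, so an equilibrium on $\T_n$ is also one on $\T_{ln}$ for every integer $l\ge1$. Thus (S2) gives $Q\ge0$ for compactly supported perturbations in the plane. This passes to limits in $\mathcal X$ for $\phi$ supported in a compact subset of $S$, and extends to $L^2(S)$ by density.

The $\gamma$-separated families of Theorem~\ref{main} show that the action of $\Lambda$ on $\mathcal X$ has positive topological entropy. This entropy is the supremum of the entropies of the ergodic invariant measures \cite{misiurewicz}, so one of them has positive entropy. Averaging its translates over a unit cell of $\Lambda$ gives an $\mathbb R^2$-ergodic measure with the same entropy.

Finally, for a compact invariant set of translation-bounded measures with an invariant probability, the diffraction is pure point if and only if the dynamical spectrum is pure point \cite{baake}. A pure point dynamical spectrum implies zero entropy, which has been excluded. $\square$

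\section{Discussion}

The disorder found here is collective. For a given competition field $G*\rho$, Eq.~(\ref{Pi}) has a single attracting density at each point, and an isolated clump is unstable to colonization of the land around it. The core of the kernel makes the space between spots an exclusion zone, because a seedling there competes with at least two of them. The tail makes the network of spots rigid. Neither effect singles out one arrangement of squares and triangles.

Fire enters the construction only through the scales $r$ and $\lambda$ and the function $V$. We used only that $w$ is $C^1$, with $w(0)=0$ and $w'\ge w'(0)>0$, and that $W$ is continuous on $[0,1]$. The theorem therefore also holds for the Lotka--Volterra equation $\partial_t\rho=\rho(a-\rho-\delta\,G*\rho)$, $0<a<1$, which decreases the same functional with $w(\rho)=\rho$. Pairwise competition can thus stabilize many arrays besides the hexagonal one. This is compatible with Ref.~\cite{pinto}, which includes dispersal and explicitly leaves aside patterns outside the resonant triad. The distance between neighboring spots in our patterns is close to $R$, whereas the wavelength selected by the linear theory for the top-hat is $1.22R$ \cite{mcl}.

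The result has limits. It needs a nonzero tail whose slopes at two distances are close to a prescribed ratio, and competition strong enough that $\eps\delta$ is large. It does not cover the exact top-hat, the moderate competition expected in mesic savannas, or seed dispersal. Stability is meant in the sense of Lemma~\ref{lyap}, and the size of the allowed perturbations may depend on the domain. We have not determined which patterns are reached from random initial data.

\section{Summary}

We have proved that the deterministic savanna model, with a decreasing kernel arbitrarily close to the top-hat and strong competition, has a number of stable patterns that is exponential in the area. This is the largest possible order of growth, and the rate can be brought arbitrarily close to the entropy of square--triangle tilings. The proof combines a Lyapunov functional, a force balance shared by all these tilings, and a selection procedure that controls strains at every scale. Within this model, an irregular tree cover with a well-defined spacing does not require facilitation, environmental heterogeneity or demographic noise.

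\appendix

\section{Nonlinear stability}\label{appA}

Suppose that the inequality of Lemma~\ref{lyap} fails. Then there are densities $\rho_k$ with $0<t_k=d(\rho_k)\to0$ and $F[\rho_k]-F[\rho_*]\le o(t_k^2)$. Translate them so that $\rho_*$ is the nearest translate. The functions $\phi_k=(\rho_k-\rho_*)/t_k$ have unit norm, are orthogonal to the translation modes, and are nonnegative outside $S$. Along a subsequence, $\phi_k\to\phi$ weakly and $\rho_k\to\rho_*$ almost everywhere. With $\Pi$ evaluated at $\rho_*$,
\begin{equation}\label{taylor}
\frac{F[\rho_k]-F[\rho_*]}{t_k^2}
=\frac1{t_k}\int\Pi\,\phi_k+\frac12\int\omega_k\phi_k^2+\frac\delta2\int\phi_k\,G*\phi_k ,
\end{equation}
where $\omega_k=2\int_0^1(1-u)\,w'(\rho_*+ut_k\phi_k)\,du\ge\kappa$ tends to $w'(\rho_*)$ almost everywhere.

The first two terms on the right are nonnegative and the third is bounded. Hence $\int\Pi\phi=0$, and (S1) gives $\phi=0$ outside $S$. Convolution with $G$ is compact, so the third term converges. Egorov's theorem and weak lower semicontinuity give $\liminf\int\omega_k\phi_k^2\ge\int w'(\rho_*)\phi^2$. Thus $Q(\phi)\le0$, and (S2) together with orthogonality forces $\phi=0$. But then the third term tends to zero and the right side of Eq.~(\ref{taylor}) is at least $\kappa/2-o(1)$, a contradiction.

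The last statement of the lemma follows because $F$ is continuous in $L^2$ on densities, is translation invariant, and does not increase along trajectories, which are continuous.

\section{Geometry of the tilings}\label{appB}

(i) A vertex shared by $k$ triangles and $l$ squares has $2k+3l=12$, and so has $k+2l\le8$ bonds. The tiles at a vertex cover the disc of radius $\sqrt3/2$ around it. For two unbonded vertices these discs have disjoint interiors, which gives the distance $\sqrt3$.

Every point $Y$ is within $1/\sqrt2$ of a vertex. Let the nearest one be $X_i$, at distance $t$. Some edge from $X_i$ to a vertex $X_j$ makes an angle of at most $45^\circ$ with $Y-X_i$. Then $|Y-X_j|^2\le1-\sqrt2\,t+t^2\le1-t/\sqrt2\le(1-t/3)^2$.

(ii) Let $d,d'$ be consecutive unit edge vectors at a vertex, in counterclockwise order, and let $u$ be their unit bisector. Assign to the tile between them the vector $(d+d')/2$, adding $\beta u$ if the tile is a square. The result is $(\sqrt3/2)u$ for a triangle, and $(1/\sqrt2+\beta)u=\sqrt{3/2}\,u$ for a square. In both cases it equals $(\sqrt3/2)(d'-d)$ turned clockwise by $90^\circ$. The sum around the vertex telescopes to zero.

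(iii) Cut each square along one diagonal, interpolate $v$ linearly on the triangles, and let $E$ be the symmetric part of $\nabla v$. On each triangle,
\begin{equation}\label{tri}
\sum_{\rm sides}|v_{ij}|^2\le6\int|\nabla v|^2,\qquad
\int|E|^2\le\frac32\sum_{\rm sides}(e_{ij}\cdot v_{ij})^2 .
\end{equation}
For an equilateral triangle, the area is $\sqrt3/4$, the first sum equals $\frac32|\nabla v|^2$, and the second is at least $\frac34|E|^2$. For a half square, the area is $1/2$ and the first sum is at most $3|\nabla v|^2$. Its three elongations $e_{ij}\cdot v_{ij}$ are $E_{11}$, $E_{22}$ and $(E_{11}+E_{22}-2E_{12})/\sqrt2$, so $|E|^2$ is at most three times the sum of their squares. This proves Eq.~(\ref{tri}).

On a torus, integration by parts gives Korn's identity $2\int|E|^2=\int|\nabla v|^2+\int(\mathrm{div}\,v)^2$. Summing Eq.~(\ref{tri}) over the triangles therefore yields $\sum|v_{ij}|^2\le18\sum(e_{ij}\cdot v_{ij})^2$ over the sides of the triangulation. Adding the same inequality for the other choice of diagonals gives (iii).

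\section{Convexity of the reduced functional}\label{appC}

Insert Eq.~(\ref{split}) in Eq.~(\ref{E}) and differentiate twice along $\dot z$, noting that $\dot m_i=\sqrt\eps\,\dot\mu_i$. Each vertex has at most eight bonds, so the local errors below can be summed with constants independent of $n$.

The term $\frac12\sum\mu_i^2$ contributes $\sum\dot\mu_i^2$. By Eq.~(\ref{rigid}), the term $\sum m_im_jg(x_{ij})$ contributes at least
\[
\frac19\sum_{\rm bonds}|\dot v_{ij}|^2-C(\theta+\sqrt\eps)\|\dot z\|^2 .
\]

In the second derivative of $r^2m_im_j\iint q\,\nu_i\nu_j$, put $\ell=|\dot\mu_i|+|\dot\mu_j|+|\dot v_{ij}|$. The terms with no factor $\dot\nu$ are $O(r^2)\ell^2$. Those with one such factor are $O(r^2)\ell(\|\dot\nu_i\|_2+\|\dot\nu_j\|_2)$. The term with two is $O(r^3)\|\dot\nu_i\|_2\|\dot\nu_j\|_2$, by Eq.~(\ref{decouple}) and $\int\dot\nu_i=0$. Their total over all bonds is $O(r)\|\dot z\|^2$.

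The last term of Eq.~(\ref{E}) contributes
\[
r^2\sum_i\int\Big[V''(m_i\nu_i)(m_i\dot\nu_i+\dot m_i\nu_i)^2+2V'(m_i\nu_i)\dot m_i\dot\nu_i\Big]
\ge r^2\sum_i\|\dot\nu_i\|_2^2-C(\sqrt\eps+r)\|\dot z\|^2 .
\]
Altogether $\E''\ge[1/9-C(\theta+\sqrt\eps+r)]\,\|\dot z\|^2$, which proves Lemma~\ref{convex}.

\section{Equilibria are stable patterns}\label{appD}

{\it Shape of a spot.} The point $(1,0)$ is interior to the set of moments $(\int\nu,\int y\nu)$ of functions $0\le\nu\le M$. The inequality in Eq.~(\ref{local}) therefore has Lagrange multipliers. That is, for a function $\psi$ equal to an affine function minus $p_i$,
\[
V'(m_i\nu_i)=\min\{\psi_+,V'(m_iM)\}\qquad\text{on }|y|\le A .
\]
Since $D_Y^2q(\xi,Y)=D^2g(\xi+rY)$, Eq.~(\ref{cage}) gives $I\le-D^2\psi\le C_1I$. The set $\{\psi>0\}$ is convex and carries $\nu_i$, so $\psi\ge0$ at the barycenter $y=0$.

Let $\psi_*$ be the maximum of $\psi$, attained at $y_*$. By concavity $\psi(y_*/2)\ge\psi_*/2$. The unit disc around $y_*/2$ lies in $|y|\le A$. On the half of it where the linear Taylor term is nonnegative, $\psi\ge(\psi_*-C_1)/2$. If $\psi_*\ge C_1+8$, then $V'(u)\le2u$ and $m_i\le2$ would give $\nu_i\ge1$ on an area $\pi/2$, contradicting $\int\nu_i=1$.

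Hence $\psi_*<M/2\le V'(m_iM)$, so $\nu_i<M$ and $V'(m_i\nu_i)=\psi_+$. Moreover $\psi(y)\le\psi_*-|y-y_*|^2/2$. The set $\{\psi\ge0\}$ contains the origin, so it lies in $|y|\le2\sqrt M<A$. In particular $\nabla\psi(y_*)=0$, and $\nu_i$ has Lipschitz constant at most $C$. Also $\max\nu_i\ge1/(\pi A^2)$ and $m_i\ge1/2$, which give the stated height.

{\it Steady state.} For $|x-x_i|\le7\tau$ define
\[
U_i(x)=m_i+\eps\sum_{j\sim i}m_j\int g(x-x_j-ry')\,\nu_j(y')\,dy' .
\]
This function is convex by Eq.~(\ref{cage}). By (K3), $\delta\,G*\rho\ge aU_i$, with equality for $|x-x_i|\le rA$. On this smaller disc put $x=x_i+ry$. The definition of $q$ gives $U_i-1=L-\eps r^2\psi$ with $L$ affine, and $w(\rho)=a\eps r^2\psi_+$. Therefore
\[
\Pi/a=L+\eps r^2(\psi_+-\psi).
\]
The first two conditions in Eq.~(\ref{local}) say that $\int\Pi\rho_i=0$ and $\int\Pi\,\nabla\rho_i=0$. As $\psi_+-\psi$ vanishes on the spot, they give $L(0)=0$ and $\nabla L=0$. Thus $\Pi=0$ on the spot, and $\Pi>0$ on the rest of the disc $|x-x_i|\le rA$.

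{\it Exclusion zones.} We have $U_i(x_i)\le1$, and $U_i>1$ on the circle $|x-x_i|=rA$. By convexity $U_i>1$, and hence $\Pi>0$, for $rA\le|x-x_i|\le7\tau$.

Now let $x$ be at least $7\tau$ from every center. Its preimage under the piecewise affine deformation is at least $6\tau$ from every vertex. By Lemma~\ref{geom}(i), two vertices $i,j$ lie within $1-2\tau$ of that preimage. Both spots then lie entirely within $(1+\tau/4)(1-2\tau)+rA\le1-\tau$ of $x$. So $\delta\,G*\rho(x)\ge a(m_i+m_j)>a$. This proves (S1).

{\it Second variation.} The masses and first moments of $\rho_i$, $\partial_1\rho_i$ and $\partial_2\rho_i$ form an invertible $3\times3$ matrix. Every $\phi\in L^2(S)$ is therefore the derivative of Eq.~(\ref{ansatz}) along a unique $\dot z$ in which each $\dot\nu_i$ is supported in $\{\nu_i>0\}$ and has zero mass and first moment. Here we do not impose $\dot v_0=0$.

Suppose first that each $\dot\nu_i$ is bounded and has compact support in $\{\nu_i>0\}$. Then $z+t\dot z$ is admissible for small $t$, up to a translation. Its density $\rho^t$ satisfies $\|\rho^t-\rho\|_\infty=O(t)$ and $(\rho^t-\rho)/t\to\phi$ in $L^2$. Outside $S$, $\rho^t$ is supported in a layer of width $O(t)$ in which $\Pi=O(t)$, so $\int\Pi\rho^t=O(t^3)$. The expansion (\ref{taylor}) gives $F[\rho^t]-F[\rho]=t^2Q(\phi)/2+o(t^2)$. Comparing with Lemma~\ref{convex}, we obtain
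\[
Q(\phi)\ge\frac{a^2\eps}{10\,\delta}\,\|\dot z\|^2 .
\]
By density this holds for all $\phi\in L^2(S)$. The right side vanishes only if $\dot\mu=0$, $\dot\nu=0$ and $\dot v$ is constant, which is a translation. Translation modes do have $Q=0$, as one sees by differentiating $\Pi=0$ on $S$. This proves (S2) and Lemma~\ref{true}.

\end{document}
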